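\documentclass[11pt]{amsart}
\usepackage[top=3cm,bottom=2.75cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sm}{\mathbb{S}^{d-1}}
\newcommand{\HA}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mrs}{\mathbin{\llcorner}}
\newcommand{\Ed}{\widetilde{E}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Eigendamage in linearized elasticity]{Eigendamage in linearized elasticity: variational approximation of cohesive fracture without a priori bounds}
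\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Gamma$-limit of the eigendamage model of Auer-Volkmann, Beck and Schmidt in linearized elasticity, in every dimension $d\ge2$ and with no bound on the displacements. Convergence was previously known for uniformly bounded scalar displacements. The limit is a cohesive fracture energy on $GBD$ with explicit volume and Cantor terms and a surface density given by a cell problem. We allow general convex elastic energies, anisotropic dissipation, concave damage laws and general kernels. We also show that the planar crack profile, which gives the scalar surface density, is not always optimal for symmetric gradients. The main tool is a truncation theorem in $GBD$.
\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of fracture initiated by Francfort and Marigo \cite{FM98}, cracks are selected by a competition between bulk and surface energy. For cohesive materials the surface energy depends on the crack opening: it is linear for small openings and typically saturates for large ones. Lower semicontinuity then forces linear growth of the bulk energy, and a Cantor term appears. Such functionals are difficult to discretize, which motivates their approximation by energies on Sobolev spaces.

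Non-local approximations by averaged gradients go back to Braides and Dal Maso \cite{BDM97}. For brittle materials they are available in linearized elasticity, see \cite{SS21} and the eigenfracture model of Schmidt, Fraternali and Ortiz \cite{SFO09}. Scalar cohesive energies were obtained by Lussardi and Vitali \cite{LV07} and, for more general kernels, by Lussardi and Magni \cite{LM13}. The \emph{eigendamage model} of Auer-Volkmann, Beck and Schmidt splits the strain into an elastic part and an eigendeformation, and charges the latter through a concave function of its local average. After a one-dimensional study \cite{ABS22}, these authors proved $\Gamma$-convergence in antiplane shear \cite[Theorem~2.1]{ABS26}. Their theorem concerns scalar displacements subject to a constraint $\|u\|_{L^\infty}\le K$, averages over balls, and the damage law $c_0\min\{t,1\}$.

For vector-valued maps, phase-field approximations of cohesive energies are known when the energy controls the full gradient \cite{CFI24,Col26}. As explained in \cite{Col26}, the proofs truncate the values of the map, and this operation is incompatible with symmetric gradients. In the symmetric setting, lower semicontinuity and $\Gamma$-limits of local functionals with linear growth on $BD$ are studied in \cite{DOT17,DD26}. A bounded surface density, however, leads to the larger space $GBD$ of Dal Maso \cite{DM13}. The Cantor part of the strain in this space was constructed by Dal Maso and Donati \cite{DD25}.

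We prove $\Gamma$-convergence of the eigendamage model for vector-valued displacements and symmetric gradients, without an $L^\infty$-constraint and for general constitutive functions. The proof also covers full gradients, and so contains the theorem of \cite{ABS26} for $d\ge2$. The volume and Cantor terms are those suggested by the scalar case, but the surface term is not. If $\theta$ is the scalar density, the natural candidate $\theta(|[u]\odot\nu_u|)$ is correct for pure opening and, for the data of \cite{ABS26}, for small jumps. It is strictly too large for certain jumps of mixed mode. In general we characterize the density by a cell problem, which we do not solve in closed form.

In place of truncation of the values, we replace the displacement by rigid motions on the Whitney cubes of a set where its energy concentrates at the rate $r^{d-1}$. This follows the pattern of the Lipschitz truncation \cite{AF84} and is related to the approximation of $GSBD^p$-functions with small jump set in \cite{CCI19,CCS22}. The version needed here has linear growth and allows a Cantor part and a jump set of infinite measure. It gives the density of $BD$ in $GBD$ required for the upper bound. By iteration it also gives the lower bound for the volume and Cantor terms.

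\subsection*{Outline}
Section~\ref{sec:setting} states the results. Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:comp} the compactness theorem. The truncation is constructed in Section~\ref{sec:trunc}, and the cell problem is studied in Section~\ref{sec:cell}. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two $\Gamma$-convergence inequalities, and Section~\ref{sec:cor} their corollaries. Section~\ref{sec:planar} compares the surface density with the planar profile.

\section{Setting of the problem and main results}\label{sec:setting}

Let $d\ge2$ and let $\Omega\subset\R^d$ be bounded, open and Lipschitz. Displacements take values in a space $V$ and strains in a space $\M$, with Frobenius norm $|\cdot|$. We treat two cases together.
\begin{itemize}
\item[(S)] \emph{Symmetric gradients.} Here $V=\R^d$, $\M=\R^{d\times d}_{\rm sym}$, $Eu=\frac12(Du+Du^T)$ and $a\odot\nu=\frac12(a\otimes\nu+\nu\otimes a)$. A rigid motion is an affine map with skew-symmetric gradient.
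\item[(G)] \emph{Full gradients.} Here $V=\R^m$, $\M=\R^{m\times d}$, $Eu=Du$ and $a\odot\nu=a\otimes\nu$. A rigid motion is a constant. The symbols $BD$ and $GBD$ then stand for $BV$ and for the space $GBV_\star$ of \cite{DT22,Don23}.
\end{itemize}
We write $e(u)$ for the approximate strain and $E^cu$ for the Cantor part, see Section~\ref{sec:prelim}. The data are as follows.
\begin{itemize}
\item $W\colon\M\to[0,\infty)$ is convex, and $W(A)/|A|\to\infty$ as $|A|\to\infty$.
\item $H\colon\M\to[0,\infty)$ is convex, positively $1$-homogeneous and positive on $\M\setminus\{0\}$.
\item $f\colon[0,\infty)\to[0,\infty)$ is concave, $f(0)=0$, and $c_0:=\lim_{t\searrow0}f(t)/t\in(0,\infty)$. It may be bounded or unbounded.
\item $\rho\colon\R^d\to[0,\infty)$ is a bounded Borel function with integral $1$, which vanishes outside $B_1(0)$ and is bounded away from zero near $0$. We set $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$.
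\end{itemize}
For a finite $\M$-valued measure $\mu$ let $H(\mu)=H(\mathrm d\mu/\mathrm d|\mu|)|\mu|$. The non-local energies on $\R^d$ and on $\Omega$ are
\[
G_\eps(\mu)=\frac1\eps\int_{\R^d}f\big(\eps\,\rho_\eps*H(\mu)\big)\dd x,\qquad
G^\Omega_\eps(\gamma)=\frac1\eps\int_\Omega f\Big(\eps\,\frac{\rho_\eps*H(\gamma)}{\rho_\eps*\chi_\Omega}\Big)\dd x .
\]
Here measures on $\Omega$ are extended by zero, and integrable functions are identified with measures.

Without an $L^\infty$-bound the limiting eigendeformation need not be a finite measure. We therefore use the elastic strain $w$ as the second variable. For measurable $u\colon\Omega\to V$ and $w\in L^1(\Omega,\M)$ we set
\[
F_\eps(u,w)=\int_\Omega W(w)\dd x+G_\eps^\Omega(e(u)-w)\quad\text{if }u\in W^{1,1}(\Omega,V),
\]
and $F_\eps(u,w)=\infty$ otherwise. Apart from the constraint, the functional of \cite{ABS26} is case (G) with $m=1$, $W=|\cdot|^2$, $H=|\cdot|$ and
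\begin{equation}\label{eq:model}
f(t)=c_0\min\{t,1\},\qquad\rho=\omega_d^{-1}\chi_{B_1(0)},
\end{equation}
where $\omega_k$ is the volume of the unit ball of $\R^k$.

For $a\in V$ and $\nu\in\Sm$ define
\begin{equation}\label{eq:cell}
\Theta(a,\nu)=\inf_{\Sigma,\varphi}\frac{G_1\big(a\odot\nu\,\HA\mrs\Sigma+E\varphi\big)}{\HA(\Sigma)},
\end{equation}
where $\Sigma$ ranges over the $(d-1)$-dimensional cubes in $\nu^\perp$ and $\varphi$ over the compactly supported functions in $BD(\R^d)$. Thus a planar piece of crack may be modified by any compatible strain. The limit energy is
\[
F(u,w)=\int_\Omega\big(W(w)+c_0H(e(u)-w)\big)\dd x+\int_{J_u}\Theta([u],\nu_u)\dd\HA+c_0H(E^cu)(\Omega)
\]
for $u\in GBD(\Omega)$, and $F(u,w)=\infty$ otherwise. Throughout, $\eps$ tends to $0$ along an arbitrary sequence.

\begin{theorem}\label{thm:main}
In both cases \textup{(S)} and \textup{(G)}, the functionals $F_\eps$ $\Gamma$-converge to $F$ in the following sense.
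\begin{itemize}
\item[(i)] \textup{($\liminf$-inequality)} If $u_\eps\to u$ in measure and $w_\eps\weakly w$ in $L^1(\Omega,\M)$, then
\[\liminf_{\eps\to0}F_\eps(u_\eps,w_\eps)\ge F(u,w).\]
\item[(ii)] \textup{($\limsup$-inequality)} For every $(u,w)$ there are $u_\eps\to u$ in measure with
\[\limsup_{\eps\to0}F_\eps(u_\eps,w)\le F(u,w).\]
If $u\in BD(\Omega)$, they can be chosen to converge in $L^1(\Omega,V)$.
\end{itemize}
\end{theorem}

Compactness is proved in Theorem~\ref{thm:comp}. For radial $\rho$, the energy of the planar profile is described by
\[
\theta(t)=\int_\R f(t\bar\rho(s))\dd s\quad(t\ge0),\qquad\bar\rho(s)=\int_{\R^{d-1}}\rho(s,x')\dd x'.
\]
For \eqref{eq:model} this is the function $\theta$ of \cite{ABS26}, and $\theta(t)=c_0t$ for $t\le t_0:=\omega_d/\omega_{d-1}$.

\begin{theorem}\label{thm:density}
\begin{itemize}
\item[(i)] Let $\rho$ be radial and non-increasing, and let $H=|\cdot|$. In case \textup{(G)} we have $\Theta(a,\nu)=\theta(|a|)$. In case \textup{(S)},
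\[\sup_{\xi\in\Sm}|\xi\cdot\nu|\,\theta(|a\cdot\xi|)\le\Theta(a,\nu)\le\theta(|a\odot\nu|).\]
In particular, $\Theta(a,\nu)=\theta(|a|)$ if $a$ is parallel to $\nu$, and $\Theta(ta,\nu)\to\sup\theta$ as $t\to\infty$ for every $a\ne0$.
\item[(ii)] Consider case \textup{(S)} with \eqref{eq:model} and $H=|\cdot|$. If $|a|\le t_0$, then $\Theta(a,\nu)=\theta(|a\odot\nu|)$. If $|a\odot\nu|=t_0$ and $a$ is neither parallel nor orthogonal to $\nu$, then $\Theta(a,\nu)<\theta(|a\odot\nu|)$.
\item[(iii)] Consider case \textup{(S)} with \eqref{eq:model} and $d=2$, and let $H(A)$ be the sum of the moduli of the eigenvalues of $A$. If $a\perp\nu$ and $|a|=t_0$, then $\Theta(a,\nu)<\theta(H(a\odot\nu))$. Nevertheless, the functional obtained from $F(\cdot,0)$ by using the surface density $\theta(H([u]\odot\nu_u))$ is lower semicontinuous in measure at each function $a\chi_{\{(x-x_0)\cdot\nu>0\}}$.
\end{itemize}
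\end{theorem}

By (iii), the $\Gamma$-limit cannot in general be found by relaxing the planar formula either.

We next return to the variables of \cite{ABS26}. Let $u\in L^1(\Omega,V)$ and let $\gamma\in\mathcal M(\Omega,\M)$ be a finite measure. If the distribution $Eu-\gamma$ is a function $w\in L^1$, set $\mathcal E_\eps(u,\gamma)=F_\eps(u,w)$ and $\mathcal E(u,\gamma)=F(u,w)$. Otherwise let both be $\infty$. The flat norm is the dual norm of $W_0^{1,\infty}(\Omega,\M)$.

\begin{corollary}\label{cor:flat}
The functionals $\mathcal E_\eps$ $\Gamma$-converge to $\mathcal E$ with respect to $L^1$-convergence of $u$ and flat convergence of $\gamma$. For the scalar model of \cite{ABS26}, this remains true when the constraint $\|u\|_{L^\infty}\le K$ is added to $\mathcal E_\eps$ and $\mathcal E$.
\end{corollary}

By Theorem~\ref{thm:density}(i), the last assertion is \cite[Theorem~2.1]{ABS26}. Finally, one may minimize out the second variable.

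\begin{corollary}\label{cor:min}
Let $\widehat W(A)=\min_{B\in\M}\{W(B)+c_0H(A-B)\}$. With respect to convergence in measure, $\inf_wF_\eps(\cdot,w)$ $\Gamma$-converges to the functional given by
\[
\int_\Omega\widehat W(e(u))\dd x+\int_{J_u}\Theta([u],\nu_u)\dd\HA+c_0H(E^cu)(\Omega)
\]
on $GBD(\Omega)$, and by $\infty$ elsewhere.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection*{General notation}
We write $s\wedge t=\min\{s,t\}$ and $\Omega_r=\{x\in\Omega:\dist(x,\partial\Omega)>r\}$. An \emph{$\ell$-grid} is a partition of $\R^d$ into the lattice translates of a half-open cube of side $\ell$, with any orientation. For a cube $Q$, the concentric open cube of twice the side is $Q^*$. A \emph{ball system} is an at most countable family $N$ of closed balls. If their radii are $r_i$, we set $\size N=\sum_ir_i^{d-1}$ and $\rad N=\sup_ir_i$. The union of the balls is also denoted by $N$.

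Constants $C,c>0$ may depend on the data and on a given energy bound. In Lemma~\ref{lem:KP} and Theorem~\ref{thm:trunc} they depend only on the dimensions. Note that $|a\odot\nu|\le|a|\le\sqrt2|a\odot\nu|$ for $\nu\in\Sm$.

\subsection*{Generalised functions of bounded deformation}
Let $\xi\in\Sm$, $a\in V$ and $A\in\M$. In case (S) set $a^\xi=a\cdot\xi$ and $A^\xi=A\xi\cdot\xi$. In case (G) set $a^\xi=a$ and $A^\xi=A\xi$. In both cases $(a\odot\nu)^\xi=(\nu\cdot\xi)a^\xi$. For $y\in\xi^\perp$ let $u^\xi_y(t)=u(y+t\xi)^\xi$ and $B_y^\xi=\{t:y+t\xi\in B\}$.

Let $U$ be bounded and open. A measurable function $u\colon U\to V$ belongs to $GBD(U)$ if there is a finite measure $\lambda$ on $U$ such that
\begin{equation}\label{eq:GBD}
|D_\xi(\tau\circ h)|\le\lambda
\end{equation}
for all $\xi\in\Sm$, all components $h$ of $u^\xi$, and all $\tau\in C^1(\R)$ with $|\tau|\le\frac12$ and $0\le\tau'\le1$. In case (G) the chain rule shows that this is the space $GBV_\star$. We write $GBD_c$ and $BD_c$ for the corresponding spaces of compactly supported functions on $\R^d$. Approximate limits, and hence $J_u$, $\nu_u$ and $[u]=u^+-u^-$, are understood in the sense of convergence in measure.

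We use the following structure theorem. For (S) see \cite[Theorems~6.2, 8.1 and~9.1]{DM13} and \cite[Sections~2 and~8]{DD25}. For (G) see \cite[Section~4.5]{AFP}, \cite{DT22,Don23} and \cite[Appendices~A and~B]{DF26}.

\begin{theorem}\label{thm:structure}
$GBD(U)$ is a vector space. For $u\in GBD(U)$, the set $J_u$ is countably $\HA$-rectifiable with normal $\nu_u$, and
\[j_T(u):=\int_{J_u}|[u]|\wedge T\dd\HA<\infty\quad\text{for all }T>0.\]
There is a finite $\M$-valued measure $\Ed u=e(u)\mathcal L^d+E^cu$, with $E^cu\perp\mathcal L^d$, which depends linearly on $u$ and vanishes on sets of finite $\HA$-measure. For every $\xi\in\Sm$, almost every slice $u_y^\xi$ has finite variation. If $\widetilde D$ denotes the diffuse part of its derivative, then
\begin{gather}
(\Ed u)^\xi(B)=\int_{\xi^\perp}\widetilde Du_y^\xi(B_y^\xi)\dd y,\qquad
|(\Ed u)^\xi|(B)=\int_{\xi^\perp}|\widetilde Du_y^\xi|(B_y^\xi)\dd y,\label{eq:slice1}\\
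\int_{J_u\cap B}\Phi(|[u]^\xi|)\,|\nu_u\cdot\xi|\dd\HA=\int_{\xi^\perp}\sum_{t\in B_y^\xi}\Phi(|[u_y^\xi](t)|)\dd y\label{eq:slice2}
\end{gather}
for Borel sets $B\subset U$ and Borel functions $\Phi\ge0$ with $\Phi(0)=0$. If $u\in BD(U)$, then $u\in GBD(U)$ and $Eu=\Ed u+[u]\odot\nu_u\,\HA\mrs J_u$.
\end{theorem}

We record two consequences.
\begin{itemize}
\item[(P1)] If $P$ is a bounded Lipschitz set, then $u\chi_P\in GBD(U)$, with $\Ed(u\chi_P)=\Ed u\mrs P$ and $J_{u\chi_P}\subset(J_u\cap P)\cup\partial P$. If $P\subset U$, the same holds on $\R^d$ after extension by zero. This follows by slicing, since $\int_{\xi^\perp}\#(\partial P)_y^\xi\dd y\le\HA(\partial P)$.
\item[(P2)] Let open sets $U_k$ exhaust $U$, and let $u_k\in GBD(U_k)$ converge locally in measure to $u$, with $|\Ed u_k|(U_k)+j_1(u_k)$ bounded. Then $u\in GBD(U)$. Indeed, $u_k$ satisfies \eqref{eq:GBD} with the measure $|\Ed u_k|+(|[u_k]|\wedge1)\HA\mrs J_{u_k}$, and \eqref{eq:GBD} passes to weak$^*$ limits.
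\end{itemize}
For embeddings and traces in $BD$ we refer to \cite{Tem85}. We also use Gagliardo's theorem that each $L^1$-function on a Lipschitz boundary is the trace of a $W^{1,1}$-function.

\subsection*{A Korn--Poincar\'e inequality}
A \emph{gauge of level $T>0$} is a concave function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(t)=t$ on $[0,T]$. It is non-decreasing and subadditive, with $\Phi(t)\le t$ and $\Phi(st)\le s\Phi(t)$ for $s\ge1$. We set
\[\lambda_u^\Phi=|\Ed u|+\Phi(|[u]|)\,\HA\mrs J_u.\]
The particular gauge $\Psi(t)=t\wedge(f(t)/f(1))$ satisfies $cf\le\Psi\le Cf$.

If $p$ is affine, $Q$ is a cube and $A\subset Q$ has measure at least $\kappa|Q|$, then
\begin{equation}\label{eq:affine}
|Q|\,\Phi\big(\sup\nolimits_Q|p|\big)\le C_\kappa\int_A\Phi(|p|)\dd x
\end{equation}
for every gauge. This holds because $|p|\ge c_\kappa\sup_Q|p|$ outside a subset of $Q$ of measure $\kappa|Q|/2$.

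The proof of the next lemma uses a well-chosen simplex, an idea familiar from \cite{CCF16,CC}.

\begin{lemma}\label{lem:KP}
Let $Q$ be an open cube of side $\ell$, let $u\in GBD(Q)$ and let $\Phi$ be a gauge. There is a rigid motion $p$ with
\[\int_Q\Phi(|u-p|)\dd x\le C\ell\,\lambda_u^\Phi(Q).\]
\end{lemma}

\begin{proof}
By scaling the independent variable we may take $\ell=1$. Let $\Delta(x,x')=|(u(x)-u(x'))^\xi|$, where $\xi=(x-x')/|x-x'|$. A function $h$ of bounded variation on an interval $I$ satisfies
\begin{equation}\label{eq:1d}
\Phi(|h(s)-h(t)|)\le|\widetilde Dh|(I)+\sum_{J_h}\Phi(|[h]|)\quad\text{for a.e. }s,t\in I.
\end{equation}
Using \eqref{eq:slice1}, \eqref{eq:slice2} and polar coordinates for $x-x'$, we get $\int_Q\int_Q\Phi(\Delta)\le C\lambda_u^\Phi(Q)$. In case (G) it now suffices to take $p=u(x')$ for a suitable $x'$.

In case (S), fix $d+1$ small balls in $Q$ such that the simplices with one vertex in each ball are uniformly non-degenerate. By averaging we find such vertices $x_0,\dots,x_d$ with
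\[
\Phi(\Delta_0)+\sum_i\int_Q\Phi(\Delta(x,x_i))\dd x\le C\lambda_u^\Phi(Q),\qquad\Delta_0:=\sum_{i<j}\Delta(x_i,x_j).
\]
Let $A$ be the gradient of the affine interpolant of the values $u(x_i)$. Then $|A(x_i-x_j)\cdot(x_i-x_j)|\le C\Delta_0$ for all $i,j$, so $|A+A^T|\le C\Delta_0$ by polarization. Hence $p(x)=u(x_0)+\frac12(A-A^T)(x-x_0)$ satisfies $|u(x_i)-p(x_i)|\le C\Delta_0$. Since $(p(x)-p(x_i))\cdot(x-x_i)=0$, we obtain
\[|(u(x)-p(x))\cdot(x-x_i)|\le C\Delta(x,x_i)+C\Delta_0 .\]
Taking differences controls the scalar products of $u(x)-p(x)$ with the basis vectors $x_i-x_0$. Therefore $|u(x)-p(x)|\le C\sum_i\Delta(x,x_i)+C\Delta_0$. Apply $\Phi$ and integrate.
\end{proof}

\begin{corollary}\label{cor:KP}
If $z_k\to0$ in measure on a cube $Q$ and $\lambda^\Phi_{z_k}(Q)\le\Lambda$, then $\int_Q\Phi(|z_k|)\dd x\to0$.
\end{corollary}

\begin{proof}
Divide $Q$ into cubes $q$ of side $\ell$ and let $\eta>0$. For large $k$, the set $q\cap\{|z_k|\le\eta\}$ has measure at least $|q|/2$. If $p$ is the rigid motion of Lemma~\ref{lem:KP} on $q$, then \eqref{eq:affine} gives $\int_q\Phi(|p|)\le C\int_q\Phi(|z_k-p|)+C\eta|q|$. Thus $\limsup_k\int_Q\Phi(|z_k|)\le C\ell\Lambda+C\eta|Q|$. Let $\ell,\eta\to0$.
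\end{proof}

We call a finite positive measure \emph{diffuse} if it vanishes on sets of finite $\HA$-measure.

\begin{lemma}\label{lem:diffuse}
Let $\beta$ be diffuse and let $S,\eta>0$. There is $r>0$ such that $\beta(N)\le\eta$ for every ball system with $\size N\le S$ and $\rad N\le r$.
\end{lemma}

\begin{proof}
By \cite[Theorem~2.56]{AFP}, the set where $\beta$ has positive upper $(d-1)$-density is $\sigma$-finite for $\HA$, hence $\beta$-null. By Egorov's theorem, $s^{1-d}\beta(B_s(x))\to0$ uniformly on a set $A$ with $\beta(\R^d\setminus A)\le\eta/2$. A closed ball of radius $s$ meeting $A$ lies in $B_{3s}(x)$ for some $x\in A$. For small $r$, the balls of $N$ that meet $A$ therefore have total measure at most $\eta/2$.
\end{proof}

\subsection*{The non-local energy}
The functional $G_\eps$ is translation invariant and monotone in $H(\mu)$. Since $f$ is non-decreasing, and $f$ and $H$ are subadditive,
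\begin{equation}\label{eq:sub}
G_\eps(\mu+\mu')\le G_\eps(\mu)+G_\eps(\mu'),\qquad G_\eps(\mu)\le c_0H(\mu)(\R^d).
\end{equation}
For $\eps\le1$ we have $c\le\rho_\eps*\chi_\Omega\le1$ on $\Omega$, with value $1$ on $\Omega_\eps$. Hence
\begin{equation}\label{eq:bdry}
G_\eps(\gamma\mrs\Omega_\eps)\le G_\eps^\Omega(\gamma)\le G_\eps(\gamma)+C|\gamma|(\Omega\setminus\Omega_{2\eps}).
\end{equation}
A change of variables gives
\begin{equation}\label{eq:scale}
G_\eps\big(a\odot\nu\,\HA\mrs\eps\Sigma+E(\varphi(\cdot/\eps))\big)=\eps^{d-1}G_1\big(a\odot\nu\,\HA\mrs\Sigma+E\varphi\big).
\end{equation}
In particular, $G_1$ may be replaced by any $G_\eps$ in \eqref{eq:cell}.

\begin{lemma}\label{lem:grid}
If $q$ runs through an $\eps$-grid, then
\[c\,G_\eps(\mu)\le\sum_q\eps^{d-1}\Psi\big(\eps^{1-d}|\mu|(q)\big)\le C\,G_\eps(\mu).\]
\end{lemma}

\begin{proof}
The function $\eps\rho_\eps*H(\mu\mrs q)$ is bounded by $C\eps^{1-d}|\mu|(q)$ and vanishes outside a set of measure $C\eps^d$. With subadditivity this gives the first inequality. For the second, divide each $q$ into a fixed number of congruent cubes $q'$, so small that $\rho_\eps(x-y)\ge c\eps^{-d}$ for $x,y\in q'$. Then $\eps\rho_\eps*H(\mu)\ge c\eps^{1-d}|\mu|(q')$ on $q'$. Apply $f$, integrate, and use the subadditivity of $\Psi$.
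\end{proof}

\section{Compactness}\label{sec:comp}

As in \cite{BDM97} and \cite[Section~4]{ABS26}, we first discard the cubes on which $f$ is far from linear.

\begin{proposition}\label{prop:good}
Let $\delta\in(0,1)$ and let $g\in L^1(\Omega,\M)$ satisfy $G_\eps^\Omega(g)\le C_0$. There is a union $Z$ of at most $C_\delta C_0\eps^{1-d}$ cubes of side $\eps$ such that
\begin{equation}\label{eq:good}
(1-\delta)c_0\,\rho_\eps*\big(H(g)\chi_{\Omega_\eps\setminus Z}\big)\le\frac1\eps f\big(\eps\rho_\eps*H(g)\big)\chi_\Omega .
\end{equation}
In particular, $(1-\delta)c_0\int_{\Omega_\eps\setminus Z}H(g)\dd x\le C_0$.
\end{proposition}

\begin{proof}
Let $Z$ be the union of the cubes $q$ of an $\eps$-grid with $\eps^{1-d}\int_{q\cap\Omega_\eps}|g|>s$. By Lemma~\ref{lem:grid} and \eqref{eq:bdry}, there are at most $CC_0\eps^{1-d}/\Psi(s)$ of them. The function $\eps\rho_\eps*(H(g)\chi_{\Omega_\eps\setminus Z})$ is bounded by $Cs$ and vanishes outside $\Omega$. Choose $s=s(\delta)>0$ such that $f(t)\ge(1-\delta)c_0t$ on $[0,Cs]$. Then \eqref{eq:good} follows from the monotonicity of $f$.
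\end{proof}

Since the energies are invariant under the addition of rigid motions, compactness requires some control on the values of $u_\eps$. The condition below is also necessary for convergence in measure.

\begin{theorem}[Compactness]\label{thm:comp}
Assume that $F_\eps(u_\eps,w_\eps)\le C_0$ and
\[\lim_{M\to\infty}\limsup_{\eps\to0}|\{|u_\eps|>M\}|=0.\]
Along a subsequence, $w_\eps$ converges weakly in $L^1$ and $u_\eps$ converges in measure to some $u\in GBD(\Omega)$.
\end{theorem}

\begin{proof}
The assertion on $w_\eps$ follows from the superlinearity of $W$. Apply Proposition~\ref{prop:good} to $g_\eps=e(u_\eps)-w_\eps$ with a fixed $\delta$, and let $Z_\eps$ be the resulting set. By (P1),
\begin{equation}\label{eq:veps}
v_\eps:=u_\eps\chi_{\Omega\setminus Z_\eps}\quad\text{satisfies}\quad
\Ed v_\eps=e(u_\eps)\chi_{\Omega\setminus Z_\eps},\qquad|\Ed v_\eps|(\Omega_\eps)+\HA(J_{v_\eps})\le C_\delta .
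\end{equation}
Moreover, $|Z_\eps|\to0$.

Divide a cube $Q\Subset\Omega$ into cubes $q$ of side $\ell$. Lemma~\ref{lem:KP} provides rigid motions with $\sum_q\int_q|v_\eps-p_{q,\eps}|\wedge1\dd x\le C\ell$. Along a subsequence, for each $q$, either $p_{q,\eps}$ converges or $|p_{q,\eps}|\to\infty$ almost everywhere. In the second case the hypothesis implies $\int_q|v_\eps-p_{q,\eps}|\wedge1\dd x\to|q|$, so these cubes have total measure at most $C\ell$. It follows that
\[\limsup_{\eps,\eps'\to0}\int_Q|v_\eps-v_{\eps'}|\wedge1\dd x\le C\ell .\]
A diagonal argument in $\ell$ and $Q$ gives convergence in measure of $v_\eps$, and hence of $u_\eps$. The limit belongs to $GBD(\Omega)$ by \eqref{eq:veps} and (P2).
\end{proof}

\section{A truncation result in $GBD$}\label{sec:trunc}

\begin{theorem}\label{thm:trunc}
Let $\Phi$ be a gauge of level $T$, let $r\in(0,\infty]$, and let $z\in GBD_c$ be such that $\lambda:=\lambda_z^\Phi$ is finite. There are $v\in BD_c$ and a ball system $N$ with the following properties:
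\begin{itemize}
\item[(i)] $\rad N\le5r$ and $\size N\le C\lambda(\R^d)/T$;
\item[(ii)] $v=z$ a.e.\ outside $N$, and $\lambda^\Phi_{v-z}(\R^d\setminus N)=0$;
\item[(iii)] $\lambda_v^\Phi(B)\le C\lambda(B)$ for every Borel set $B\supset N$. If $r=\infty$, then also $|Ev|(B)\le C\lambda(B)$ for these sets.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: The exceptional set.} Let $\eta>0$ be a small dimensional constant, fixed in Step~2. Let $O$ be the union of the open balls $B_s(y)$ with
\[s<r\quad\text{and}\quad\lambda(B_s(y))>\eta Ts^{d-1}.\]
These balls have bounded radii and meet $\spt z$, so $O$ is bounded. By Vitali's covering lemma there is a disjoint subfamily whose closed fivefold enlargements cover $O$. They form a ball system $N$ satisfying (i).

\emph{Step 2: Piecewise rigid approximations.} Let $\mathcal W$ be the Whitney partition of $O$ into the maximal dyadic cubes with $\diam Q\le\dist(Q,\R^d\setminus O)$. Set
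\[h_n(x)=\max\{\dist(x,\R^d\setminus O),\sqrt d\,2^{-n}\},\]
and let $\mathcal P_n$ be the partition of $\R^d$ into the maximal dyadic cubes with $\diam Q\le\inf_Qh_n$. It consists of the cubes of $\mathcal W$ of side larger than $2^{-n}$, and of cubes of side $2^{-n}$. As $h_n$ is $1$-Lipschitz, maximality gives
\[
\diam Q\le h_n\le4\diam Q\ \text{ on }Q,\qquad\tfrac12\diam Q\le h_n\le5\diam Q\ \text{ on }Q^*
\]
for $Q\in\mathcal P_n$. Thus adjacent cubes have comparable sides, and the cubes $Q^*$ have bounded overlap.

For each dyadic cube $Q$ fix a rigid motion $p_Q$ by applying Lemma~\ref{lem:KP} to $z$ on $Q^*$. Note that $p_Q=0$ if $Q^*$ does not meet $\spt z$. Define
\[v_n=\sum_{Q\in\mathcal P_n}p_Q\chi_Q,\qquad v=z\chi_{\R^d\setminus O}+\sum_{Q\in\mathcal W}p_Q\chi_Q .\]
These functions are supported in a fixed bounded set. At each point of $O$ we have $v_n=v$ for large $n$, and $\int_{\R^d\setminus O}\Phi(|v_n-z|)\le C2^{-n}\lambda(\R^d)$. So $v_n\to v$ in measure.

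Let $Q,Q'\in\mathcal P_n$ be adjacent and let $\ell$ be the side of $Q$. Using \eqref{eq:affine} on the subset $Q^*\cap Q'^*$ of $Q^*$, we obtain
\begin{equation}\label{eq:neigh}
\ell^{d-1}\Phi\big(\sup\nolimits_{Q^*}|p_Q-p_{Q'}|\big)\le C\big(\lambda(Q^*)+\lambda(Q'^*)\big).
\end{equation}
Call $Q$ \emph{small} if $5\diam Q<r$. The cube $Q^*$ lies in an open ball of radius $5\diam Q$ centred outside $O$. For small $Q$, the definition of $O$ therefore gives $\lambda(Q^*)\le C\eta T\ell^{d-1}$. Fix $\eta$ such that the right-hand side of \eqref{eq:neigh} is less than $T\ell^{d-1}$ whenever both cubes are small. Since $\Phi(t)<T$ implies $\Phi(t)=t$, we conclude that
\begin{equation}\label{eq:neigh2}
|Ev_n|(\partial Q\cap\partial Q')\le C\big(\lambda(Q^*)+\lambda(Q'^*)\big)\quad\text{if $Q$ and $Q'$ are small.}
\end{equation}

\emph{Step 3: Proof of \textup{(iii)}.} For large $n$, the adjacent pairs not covered by \eqref{eq:neigh2} belong to a fixed finite subfamily of $\mathcal W$. Hence $|Ev_n|(\R^d)$ is bounded. By the Poincar\'e inequality and compactness in $BD$, we have $v\in BD_c$ and $v_n\to v$ in $L^1$.

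In $O$ the measure $Ev$ is concentrated on the faces of the Whitney cubes, and $Q^*\subset O$ for $Q\in\mathcal W$. Summing \eqref{eq:neigh} gives $\lambda_v^\Phi(O)\le C\lambda(O)$. If $r=\infty$, all cubes are small, and \eqref{eq:neigh2} gives $|Ev|(O)\le C\lambda(O)$.

Let $K\subset\R^d\setminus O$ be compact, with open $s$-neighbourhood $K^s$. If $2^{-n}\le s$, each cube of $\mathcal P_n$ whose closure meets $K^s$ has diameter at most $\sqrt d\,s$. For small $s$, \eqref{eq:neigh2} therefore yields
\[|Ev|(K^s)\le\liminf_{n\to\infty}|Ev_n|(K^s)\le C\lambda(K^{Cs}).\]
Letting $s\to0$ and using inner regularity, we obtain $|Ev|\le C\lambda$ as measures on $\R^d\setminus O$. Since $O\subset N$ and $\lambda_v^\Phi\le\sqrt2|Ev|$, this proves (iii).

\emph{Step 4: Proof of \textup{(ii)}.} By construction $v=z$ outside $N$. Fix $\xi\in\Sm$. Since $\size N<\infty$, almost every line parallel to $\xi$ meets only finitely many balls of $N$. For almost every $y$, the complement of $N_y^\xi$ is thus an open set on which $(v-z)_y^\xi$ vanishes. Formulas \eqref{eq:slice1} and \eqref{eq:slice2}, for a countable dense set of directions, now give $|\Ed(v-z)|(\R^d\setminus N)=0$ and $\HA(J_{v-z}\setminus N)=0$.
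\end{proof}

The first consequence is a strong density result, which will be used for the upper bound.

\begin{corollary}\label{cor:dense}
Let $\Phi$ be a gauge and let $u\in GBD(\Omega)$ satisfy $\lambda_u^\Phi(\Omega)<\infty$. There are $u_k\in BD(\Omega)$ with
\[|\{u_k\ne u\}|+\lambda^\Phi_{u_k-u}(\Omega)\to0.\]
\end{corollary}

\begin{proof}
Let $\bar u\in GBD_c$ be the extension of $u$ by zero. We first check that $\int_{\partial\Omega}\Phi(|[\bar u]|)\dd\HA<\infty$. This is clear if $\Phi$ is bounded. In general, cover $\partial\Omega$ by finitely many pieces $S$ with the following property: for some $h>0$ and all $\xi$ in a basis of unit vectors, $S$ is a Lipschitz graph in direction $\xi$, $S+(0,2h]\xi\subset\Omega$, and $S+[h,2h]\xi\Subset\Omega$. Compare by \eqref{eq:1d} the boundary value of a slice at $x\in S$ with its value at $x+t\xi$, and average over $t\in(h,2h)$. With \eqref{eq:slice1} and \eqref{eq:slice2} this gives
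\[
c\int_S\Phi(|[\bar u]^\xi|)\dd\HA\le\lambda_u^\Phi(\Omega)+\frac1h\int_{S+[h,2h]\xi}\Phi(|u|)\dd x .
\]
The last integral is finite by Lemma~\ref{lem:KP}. Summing over the basis and the pieces shows that $\lambda^\Phi_{\bar u}$ is finite.

Let $\eta>0$. Choose finitely many disjoint compact sets $K_i\subset J_{\bar u}$, each contained in a Lipschitz graph, such that $[\bar u]$ is bounded on them and $\lambda_{\bar u}^\Phi(J_{\bar u}\setminus\bigcup_iK_i)\le\eta$. Orient $K_i$ by the upward normal of its graph. Gagliardo's theorem gives $b_i\in BD_c$ which vanishes below the graph, is of class $W^{1,1}$ above it, and has upper trace $[\bar u]\chi_{K_i}$. Then $z=\bar u-\sum_ib_i$ satisfies $\lambda_z^\Phi(J_z)\le\eta$.

Apply Theorem~\ref{thm:trunc} to $z$. The bound on $\size N$ is independent of $r$, so Lemma~\ref{lem:diffuse} gives $|N\cap\Omega|+|\Ed z|(N)\le\eta$ for small $r$. The function $u'=v+\sum_ib_i\in BD_c$ equals $\bar u$ outside $N$, and
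\[\lambda^\Phi_{u'-\bar u}(\R^d)=\lambda^\Phi_{v-z}(N)\le C\lambda_z^\Phi(N)\le2C\eta .\qedhere\]
\end{proof}

The second consequence will be used for the lower bound. Diffuse strains may concentrate near many small cracks, so they do not pass to weak limits. They do so after a small set has been removed.

\begin{proposition}\label{prop:weak}
Let $z_k\in GBD(U)$ converge to $0$ in measure. Assume that $|\Ed z_k|(U)\le\Lambda$ and that $\kappa(T):=\sup_kj_T(z_k)\to0$ as $T\to0$. Let $\beta$ be a diffuse measure and let $\zeta\in C_c(U)$. There are Borel sets $A_k\subset U$ with
\[\beta(A_k)\to0\qquad\text{and}\qquad\int_{U\setminus A_k}\zeta\dd\Ed z_k\to0 .\]
\end{proposition}

\begin{proof}
\emph{Step 1: An estimate for the total diffuse strain.} We claim that for $z\in GBD_c$ and $T>0$ there is a \emph{finite} ball system $N$ with
\begin{equation}\label{eq:mean}
\size N\le\frac{C_1}T\big(|\Ed z|(\R^d)+j_T(z)\big),\qquad|\Ed z(\R^d)|\le C_1\big(|\Ed z|(N)+j_T(z)\big),
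\end{equation}
where $C_1$ depends only on the dimensions. Apply Theorem~\ref{thm:trunc} with $\Phi(t)=t\wedge T$ and $r=\infty$, and put $B=N\cup J_v$. Outside $B$ we have $Ev=\Ed z$. Since $v$ has compact support, $Ev(\R^d)=0$. Hence $\Ed z(\R^d)=\Ed z(B)-Ev(B)$. Now \eqref{eq:mean} follows from (i), (iii) and $|\Ed z|(J_v)=0$. Finally, pass to a finite subfamily that carries at least half of $|\Ed z|(N)$.

\emph{Step 2: Choice of parameters.} We may assume $|\zeta|\le1$ and $\Lambda\ge1$. By a diagonal argument it suffices to find, for fixed $\eta\in(0,1)$ and all large $k$, a set $A_k$ for which both quantities in the assertion have modulus at most $C\eta$.

Fix an integer $n\ge\Lambda/\eta$. Starting from $S_0=0$, choose recursively $T_i\in(0,1]$ and $S_{i+1}$, for $0\le i<n$, such that
\[\kappa(T_i)+d\omega_dT_iS_i\le\eta,\qquad S_{i+1}=S_i+C_1(\Lambda+2)/T_i .\]
Next choose $\ell$ so small that the following hold. Cubes of side $\ell$ that meet $\spt\zeta$ are compactly contained in $U$, and $\zeta$ oscillates by at most $\eta/\Lambda$ on them. Moreover, $\beta(N)\le\eta$ whenever $\size N\le S_n$ and $\rad N\le\sqrt d\,\ell$. This is possible by Lemma~\ref{lem:diffuse}.

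Below, $q$ runs through the cubes of an $\ell$-grid that meet $\spt\zeta$. For almost every translate of the grid, $z_k$ is approximately continuous $\HA$-a.e.\ on their faces. The average over translates of $\sum_q\int_{\partial q}|z_k|\wedge1\dd\HA$ is at most $C\ell^{-1}\int_U|z_k|\wedge1\dd x$, which tends to $0$. For each large $k$ we can therefore choose the grid such that
\begin{equation}\label{eq:cut}
\sum_qj_T(z_k\chi_q)\le\kappa(T)+\eta\quad\text{for all }T\le1 .
\end{equation}

\emph{Step 3: Iteration.} Fix such a $k$. We construct increasing finite ball systems $N_q^0=\emptyset,N_q^1,\dots,N_q^n$ with $\rad N_q^i\le\sqrt d\,\ell$ and $\sum_q\size N_q^i\le S_i$. Given $N_q^i$, set $z_q^i=z_k\chi_{q\setminus N_q^i}$. By (P1) and \eqref{eq:cut},
\[
\Ed z_q^i=\Ed z_k\mrs(q\setminus N_q^i),\qquad\sum_qj_{T_i}(z_q^i)\le\kappa(T_i)+\eta+d\omega_dT_iS_i\le2\eta .
\]
Apply Step~1 to $z_q^i$ and $T_i$. Replace each resulting ball of radius larger than $\sqrt d\,\ell$ by a ball of radius $\sqrt d\,\ell$ containing $q$. This preserves \eqref{eq:mean}. Adding these balls to $N_q^i$ defines $N_q^{i+1}$. The total size is at most $S_{i+1}$, and
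\begin{equation}\label{eq:iter}
\sum_q|\Ed z_k(q\setminus N_q^i)|\le C_1\sum_q|\Ed z_k|\big(q\cap N_q^{i+1}\setminus N_q^i\big)+2C_1\eta .
\end{equation}
The sets on the right are pairwise disjoint as $q$ and $i$ vary. So for some $i<n$ the sum on the right is at most $\Lambda/n\le\eta$. For this $i$ set $A_k=\bigcup_q(q\cap N_q^i)$. Then $\beta(A_k)\le\eta$ by the choice of $\ell$. Replacing $\zeta$ by one of its values on each $q$ and using \eqref{eq:iter}, we obtain
\[\Big|\int_{U\setminus A_k}\zeta\dd\Ed z_k\Big|\le(3C_1+1)\eta.\qedhere\]
\end{proof}

\section{The cell problem}\label{sec:cell}

We first transfer competitors for \eqref{eq:cell} to curved surfaces.

\begin{lemma}\label{lem:stair}
Let $a\in V$, $\nu\in\Sm$ and $\delta\in(0,1]$. Let $K$ be a compact subset of the graph $\{y+h(y)\nu:y\in\nu^\perp\}$ of a $\delta$-Lipschitz function, with upward unit normal $\mathbf n$. There are $\varphi_\eps\in BD_c$, supported within distance $O(\eps)$ of $K$, such that $\varphi_\eps\to0$ in $L^1$ and
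\[\limsup_{\eps\to0}G_\eps\big(a\odot\mathbf n\,\HA\mrs K+E\varphi_\eps\big)\le\big(\Theta(a,\nu)+C\delta|a|\big)\HA(K).\]
\end{lemma}

\begin{proof}
We may assume $a\ne0$. Choose $(\Sigma,\varphi)$ whose quotient in \eqref{eq:cell} is at most $\Theta(a,\nu)+\delta|a|$. After a translation, $\Sigma$ is centred at $0$. Tile $\nu^\perp$ by cubes $\Sigma_i=y_i+\eps\Sigma$, and keep those that meet the projection of $K$. Let $\Gamma_i$ be the part of the graph over $\Sigma_i$. Since $K$ is compact,
\[\HA\Big(\bigcup_i\Gamma_i\setminus K\Big)\to0,\qquad\limsup_{\eps\to0}\sum_i\HA(\Sigma_i)\le\HA(K).\]
Set $x_i=y_i+h(y_i)\nu$ and
\[b_i(y+t\nu)=a\big(\chi_{\{t>h(y_i)\}}-\chi_{\{t>h(y)\}}\big)\chi_{\Sigma_i}(y).\]
Then
\[a\odot\mathbf n\,\HA\mrs\Gamma_i+Eb_i=a\odot\nu\,\HA\mrs(x_i+\eps\Sigma)+R_i .\]
The measure $R_i$ is carried by the lateral boundary of the region between the two surfaces, and has mass at most $C\delta|a|\HA(\Sigma_i)$. Define $\varphi_\eps=\sum_i\big(b_i+\varphi((\cdot-x_i)/\eps)\big)$. There are $O(\eps^{1-d})$ terms, each with $L^1$-norm $O(\eps^d)$. The energy estimate follows from \eqref{eq:sub} and \eqref{eq:scale}.
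\end{proof}

Lower bounds for $\Theta$ come from projections. Let $\mu=a\odot\nu\,\HA\mrs\Sigma+E\varphi$ be a competitor, let $\xi\in\Sm$ satisfy $\xi\cdot\nu\ne0$, and let $\pi$ be the orthogonal projection onto $\xi^\perp$. The push-forward of $(E\varphi)^\xi=D_\xi\varphi^\xi$ under $\pi$ is zero. Hence $\pi_\#|\mu^\xi|\ge|a^\xi|\,\HA\mrs\pi(\Sigma)$. Multiplying $|\mu^\xi|$ by the corresponding Radon--Nikod\'ym density, composed with $\pi$, we obtain a measure $\sigma_\xi$ with
\begin{equation}\label{eq:proj}
0\le\sigma_\xi\le|\mu^\xi|\le|\mu|,\qquad\pi_\#\sigma_\xi=|a^\xi|\,\HA\mrs\pi(\Sigma).
\end{equation}
Note that $\HA(\pi(\Sigma))=|\xi\cdot\nu|\HA(\Sigma)$.

\begin{lemma}\label{lem:Theta}
Let $\bar\rho_\nu(s)=\int_{\{x\cdot\nu=s\}}\rho\dd\HA$. For $a,b\in V$ and $\nu,\nu'\in\Sm$ we have
\begin{itemize}
\item[(i)] $\Theta(a+b,\nu)\le\Theta(a,\nu)+\int_\R f\big(H(b\odot\nu)\bar\rho_\nu(s)\big)\dd s$;
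\item[(ii)] $cf(|a|)\le\Theta(a,\nu)\le Cf(|a|)$ and $|\Theta(a,\nu)-\Theta(b,\nu)|\le Cf(|a-b|)$;
\item[(iii)] $|\Theta(a,\nu)-\Theta(a,\nu')|\le C|a||\nu-\nu'|$.
\end{itemize}
In particular $\Theta$ is continuous. Moreover, $\Theta(-a,-\nu)=\Theta(a,\nu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, adding $n^{d-1}$ translates of a competitor gives a competitor on a cube $n$ times as wide, with no larger quotient. So the side $L$ of $\Sigma$ may be taken arbitrarily large. Now (i) follows from \eqref{eq:sub} and
\[G_1(b\odot\nu\,\HA\mrs\Sigma)\le(L+2)^{d-1}\int_\R f\big(H(b\odot\nu)\bar\rho_\nu(s)\big)\dd s .\]
The integral is at most $Cf(|b|)$, and $\Theta(0,\nu)=0$. This gives the upper bounds in (ii).

For the lower bound choose $\xi$ with $|\xi\cdot\nu|\ge\frac12$ and $|a^\xi|\ge\frac12|a|$. Take a $1$-grid with an axis parallel to $\xi$, and group its cubes into columns $P$ in this direction. By Lemma~\ref{lem:grid}, subadditivity, \eqref{eq:proj} and concavity, every competitor satisfies
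\[
CG_1(\mu)\ge\sum_P\Psi\big(|a^\xi|\,\HA(\pi(P)\cap\pi(\Sigma))\big)\ge\Psi(|a^\xi|)\HA(\pi(\Sigma)).
\]
This proves (ii).

By (ii), it suffices to prove (iii) for $\nu'$ close to $\nu$. A unit cube $K\subset\nu'^\perp$ then lies in a $C|\nu-\nu'|$-Lipschitz graph over $\nu^\perp$. By \eqref{eq:scale}, the energies in Lemma~\ref{lem:stair} are at least $\Theta(a,\nu')$. This gives one inequality, and the other follows by exchanging $\nu$ and $\nu'$. The last assertion is clear from \eqref{eq:cell}.
\end{proof}

\section{Estimate from below of the $\Gamma$-lower limit}\label{sec:lower}

Let $u_\eps\to u$ in measure and $w_\eps\weakly w$ in $L^1$. Passing to a subsequence, we may assume that $F_\eps(u_\eps,w_\eps)$ is bounded and converges to its lower limit. Then $u\in GBD(\Omega)$ by Theorem~\ref{thm:comp}. Set
\[g_\eps=e(u_\eps)-w_\eps,\qquad\alpha_\eps=\frac1\eps f\Big(\eps\frac{\rho_\eps*H(g_\eps)}{\rho_\eps*\chi_\Omega}\Big)\mathcal L^d\mrs\Omega .\]
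We may also assume that $\alpha_\eps$ converges weakly$^*$ to a finite measure $\alpha$ on $\Omega$, and that $|w_\eps|\weakly\bar w$ in $L^1$. We estimate $\alpha$ separately on and off $J_u$.

\subsection{Estimate from below of the surface term}

Convergence in measure does not control the error made by a smooth cut-off function. We cut sharply instead, which is inexpensive because small jumps have small energy.

\begin{lemma}\label{lem:blow}
Let $Q$ be an open unit cube centred at $0$ with two faces orthogonal to $\nu$. Let $\eps_k\to0$, and let $v_k\in W^{1,1}(Q,V)$ converge in measure to $u_0=a\chi_{\{x\cdot\nu>0\}}$. Then
\[\liminf_{k\to\infty}G_{\eps_k}(e(v_k)\chi_Q)\ge\Theta(a,\nu).\]
\end{lemma}

\begin{proof}
We may assume that the energies are bounded. Fix $0<s<s'<s''<1$ and write $\eps=\eps_k$. Take an $\eps$-grid parallel to $Q$ with a vertex at $0$, so that $u_0$ is constant in the interior of each grid cube.

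\emph{Step 1: The local means $b_q=\eps^{-d}\int_q|v_k-u_0|\dd x$ satisfy}
\begin{equation}\label{eq:means}
\sum_{q\subset s''Q}\eps^d\Psi(b_q)\to0 .
\end{equation}
Consider the cubes $q$ that meet $s''Q$. For large $k$ they satisfy $q^*\subset Q$. Set $t_q=\eps^{1-d}\int_{q^*}|e(v_k)|$. By Lemma~\ref{lem:grid}, $\sum_q\eps^{d-1}\Psi(t_q)\le C$. Lemma~\ref{lem:KP} with $\Phi(t)=t$ gives rigid motions $p_q$ with $\eps^{-d}\int_{q^*}|v_k-p_q|\le Ct_q$. For adjacent cubes it follows that $\sup_{q^*}|p_q-p_{q'}|\le C(t_q+t_{q'})$. Hence $z_k=\sum_qp_q\chi_q-u_0$ satisfies $\lambda_{z_k}^\Psi(s''Q)\le C$.

By Jensen's inequality,
\[\int_{s''Q}\Psi(|v_k-u_0-z_k|)\dd x\le C\sum_q\eps^d\Psi(t_q)\le C\eps .\]
Thus $z_k\to0$ in measure on $s''Q$, and $\int_{s''Q}\Psi(|z_k|)\to0$ by Corollary~\ref{cor:KP}. Now $b_q\le Ct_q+\|z_k\|_{L^\infty(q)}$, and $z_k$ is affine in $q$. So \eqref{eq:means} follows from \eqref{eq:affine}.

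\emph{Step 2: Cutting.} For $t\in(s,s')$ let $\beta_t=|v_k-u_0|\,\HA\mrs\partial(tQ)$. The function $t\mapsto\beta_t(q)$ vanishes outside an interval of length $2\eps$, and its integral is at most $2\eps^db_q$. Jensen's inequality gives, for large $k$,
\[\int_s^{s'}\sum_q\eps^{d-1}\Psi\big(\eps^{1-d}\beta_t(q)\big)\dd t\le2\sum_{q\subset s''Q}\eps^d\Psi(b_q)\to0 .\]
Choose $t=t_k\in(s,s')$ such that the integrand tends to $0$ and the trace of $v_k$ on $\partial(tQ)$ equals its restriction. For $\varphi=(v_k-u_0)\chi_{tQ}$ and $\Sigma=tQ\cap\nu^\perp$ we have
\[a\odot\nu\,\HA\mrs\Sigma+E\varphi=e(v_k)\chi_{tQ}+R_k,\qquad|R_k|\le\beta_t .\]
By Lemma~\ref{lem:grid}, $G_\eps(R_k)\to0$. Now \eqref{eq:scale} and \eqref{eq:sub} give $s^{d-1}\Theta(a,\nu)\le G_\eps(e(v_k)\chi_Q)+o(1)$. Let $k\to\infty$ and then $s\to1$.
\end{proof}

\begin{proposition}\label{prop:surf}
We have $\alpha\ge\Theta([u],\nu_u)\,\HA\mrs J_u$.
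\end{proposition}

\begin{proof}
We use the blow-up method of \cite{FM92}. Let $\bar\alpha=\alpha+C\bar w\mathcal L^d$, with $C$ large. By \eqref{eq:sub} and $\rho_\eps*\chi_\Omega\le1$,
\begin{equation}\label{eq:loc}
\limsup_{\eps\to0}G_\eps(e(u_\eps)\chi_K)\le\bar\alpha(K)\quad\text{for compact }K\subset\Omega .
\end{equation}
Let $\vartheta$ be the density of the absolutely continuous part of $\bar\alpha$ with respect to the $\sigma$-finite measure $\HA\mrs J_u$. As $|J_u|=0$, we have $\alpha\ge\vartheta\,\HA\mrs J_u$. Decompose $J_u$ into rectifiable pieces of finite measure and differentiate on each piece. For $\HA$-a.e.\ $x_0\in J_u$ we obtain
\[r^{1-d}\bar\alpha(x_0+r\overline Q)\to\vartheta(x_0)\quad\text{as }r\to0,\]
where $Q$ is a cube as in Lemma~\ref{lem:blow} for $\nu=\nu_u(x_0)$. Also, $u(x_0+r\,\cdot)-u^-(x_0)$ converges in measure on $Q$ to $u_0=[u](x_0)\chi_{\{x\cdot\nu>0\}}$.

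By \eqref{eq:loc} and a diagonal argument there are $r_k\to0$ and $\eps_k$ with $\eps_k/r_k\to0$ such that $v_k=u_{\eps_k}(x_0+r_k\,\cdot)-u^-(x_0)\to u_0$ in measure and
\[G_{\eps_k/r_k}(e(v_k)\chi_Q)=r_k^{1-d}G_{\eps_k}\big(e(u_{\eps_k})\chi_{x_0+r_kQ}\big)\le\vartheta(x_0)+o(1).\]
Lemma~\ref{lem:blow} gives $\vartheta(x_0)\ge\Theta([u](x_0),\nu_u(x_0))$.
\end{proof}

\subsection{Estimate from below of the volume and Cantor terms}

\begin{proposition}\label{prop:diff}
We have $\alpha\ge c_0H(\Ed u-w\mathcal L^d)$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$, an open set $U\Subset\Omega$ and $0\le\zeta\in C_c(U)$. Let $Z_\eps$ and $v_\eps$ be as in \eqref{eq:veps}. On $U$, the functions $z_\eps=v_\eps-u$ tend to $0$ in measure, $|\Ed z_\eps|(U)$ is bounded, and $j_T(z_\eps)\le C_\delta T+j_T(u)$. The last expression tends to $0$ with $T$, by dominated convergence.

Apply Proposition~\ref{prop:weak} with $\beta=(\mathcal L^d+|\Ed u|)\mrs U$. It gives sets $A_\eps$ with $\beta(A_\eps)\to0$ such that, for $U_\eps=U\setminus(A_\eps\cup Z_\eps)$,
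\[\int_{U_\eps}\zeta\,e(u_\eps)\dd x\to\int\zeta\dd\Ed u .\]
Since $|U\setminus U_\eps|\to0$ and the $w_\eps$ are equi-integrable, it follows that
\[\int_{U_\eps}\zeta g_\eps\dd x\to\int\zeta\dd\mu,\qquad\mu:=\Ed u-w\mathcal L^d.\]

Let $L$ be a linear form on $\M$ with $L\le H$. Multiply \eqref{eq:good} by $\zeta$ and integrate. Since $\zeta$ is uniformly continuous and $\int_{\Omega_\eps\setminus Z_\eps}H(g_\eps)$ is bounded,
\[
\int\zeta\dd\alpha_\eps\ge(1-\delta)c_0\int_{U\setminus Z_\eps}\zeta H(g_\eps)\dd x-o(1)\ge(1-\delta)c_0\int_{U_\eps}\zeta L(g_\eps)\dd x-o(1).
\]
Letting $\eps\to0$ and $\delta\to0$, we obtain $\alpha\ge c_0L(\mu)$ as measures on $\Omega$. The function $H$ is the supremum of countably many such forms. Comparing densities with respect to $\alpha+|\mu|$ proves the claim.
\end{proof}

\subsection{Conclusion and proof of Theorem~\ref{thm:main}(i)}

The lower bounds in Propositions~\ref{prop:surf} and~\ref{prop:diff} are mutually singular measures, so $\alpha$ dominates their sum. Moreover,
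\[H(\Ed u-w\mathcal L^d)=H(e(u)-w)\mathcal L^d+H(E^cu).\]
Finally, $\liminf_\eps G_\eps^\Omega(g_\eps)\ge\alpha(\Omega)$, and $\liminf_\eps\int_\Omega W(w_\eps)\ge\int_\Omega W(w)$ by convexity. Adding these inequalities proves the assertion.\qed

\section{Estimate from above of the $\Gamma$-upper limit}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For $u\in BD(\Omega)$ and $w\in L^1(\Omega,\M)$ there are $u_\eps\in C^\infty(\overline\Omega,V)$ with $u_\eps\to u$ in $L^1$ and $\limsup_\eps F_\eps(u_\eps,w)\le F(u,w)$.
\end{proposition}

\begin{proof}
\emph{Step 1: A sequence in $BD(\Omega)$.} Fix $\delta\in(0,1)$. By rectifiability and inner regularity there are finitely many disjoint compact sets $K_i\subset J_u$, and vectors $a_i\in V$ and $\nu_i\in\Sm$, such that:
\begin{itemize}
\item $|Eu|(J_u\setminus\bigcup_iK_i)\le\delta$;
\item $K_i$ lies in a $\delta$-Lipschitz graph over $\nu_i^\perp$, whose upward normal we take as $\nu_u$;
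\item $|[u]-a_i|\le\delta|[u]|$ on $K_i$.
\end{itemize}
Let $\varphi_{i,\eps}$ be given by Lemma~\ref{lem:stair} for $(a_i,\nu_i,K_i)$. Then $v_\eps=u+\sum_i\varphi_{i,\eps}$ tends to $u$ in $L^1$. For small $\eps$ it equals $u$ in a fixed neighbourhood of $\partial\Omega$. We have
\[
Ev_\eps-w=(\Ed u-w)+\sum_i\big(a_i\odot\nu_u\,\HA\mrs K_i+E\varphi_{i,\eps}\big)+R,
\]
where $|R|(\Omega)\le C\delta(1+|Eu|(\Omega))$. By Lemma~\ref{lem:Theta}, $\Theta(a_i,\nu_i)\le\Theta([u],\nu_u)+C\delta|[u]|$ on $K_i$. Therefore \eqref{eq:bdry}, \eqref{eq:sub} and Lemma~\ref{lem:stair} give
\[
\limsup_{\eps\to0}G_\eps^\Omega(Ev_\eps-w)\le c_0H(\Ed u-w)(\Omega)+\int_{J_u}\Theta([u],\nu_u)\dd\HA+C\delta(1+|Eu|(\Omega)).
\]

\emph{Step 2: Smoothing.} Fix $\eps$ and set $\gamma=(Ev_\eps-w)\mrs\Omega$. By the trace theorem in $BD$ and Gagliardo's theorem, $v_\eps$ has an extension $\bar v\in BD_c$ with $|E\bar v|(\partial\Omega)=0$. Let $\eta_n$ be standard mollifiers. Then $\eta_n*\bar v\to v_\eps$ in $L^1(\Omega)$, and
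\[e(\eta_n*\bar v)-w-\eta_n*\gamma\to0\quad\text{in }L^1(\Omega).\]
By Jensen's inequality,
\[\rho_\eps*\big(H(\eta_n*\gamma)\chi_\Omega\big)\le\eta_n*\rho_\eps*H(\gamma),\]
and the right-hand side converges to $\rho_\eps*H(\gamma)$ in $L^1$. Since $f$ is Lipschitz and non-decreasing, and $\rho_\eps*\chi_\Omega\ge c$ on $\Omega$, we obtain
\[\limsup_{n\to\infty}G_\eps^\Omega\big(e(\eta_n*\bar v)-w\big)\le G_\eps^\Omega(\gamma).\]
A diagonal argument in $n$, $\eps$ and $\delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
For $u\in BD(\Omega)$ this is Proposition~\ref{prop:upper}. In general we may assume $F(u,w)<\infty$. Then $\lambda_u^\Psi(\Omega)<\infty$ by Lemma~\ref{lem:Theta}(ii). Let $u_k\in BD(\Omega)$ be given by Corollary~\ref{cor:dense} with $\Phi=\Psi$. Then $u_k\to u$ in measure, and Lemma~\ref{lem:Theta}(ii) also yields
\[|F(u_k,w)-F(u,w)|\le C\lambda^\Psi_{u_k-u}(\Omega)\to0 .\]
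Apply Proposition~\ref{prop:upper} to each $(u_k,w)$. Since convergence in measure is metrizable, a diagonal sequence has the required properties.
\end{proof}

\section{$\Gamma$-convergence in the flat topology and for the minimal energies}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Let $(u_\eps,\gamma_\eps)\to(u,\gamma)$ with bounded energy. A subsequence of $w_\eps=Eu_\eps-\gamma_\eps$ converges weakly in $L^1$, and its limit is the distribution $Eu-\gamma$. The lower bound follows from Theorem~\ref{thm:main}(i).

If $\mathcal E(u,\gamma)<\infty$, then $Eu=\gamma+w$ is a finite measure, so $u\in BD(\Omega)$. Take $u_\eps$ from Proposition~\ref{prop:upper} and set $\gamma_\eps=e(u_\eps)-w$. The flat norm of $\gamma_\eps-\gamma=E(u_\eps-u)$ is at most $C\|u_\eps-u\|_{L^1}$, which proves the upper bound.

Now consider the scalar model with the constraint. The constraint is closed, so only the upper bound needs proof. Since $\mathcal E(su,s\gamma)\le\mathcal E(u,\gamma)$ for $0<s<1$, we may assume $\|u\|_{L^\infty}<K$. Truncate $u_\eps$ at $\pm K$, and multiply $w$ and $\gamma_\eps$ by $\chi_{\{|u_\eps|<K\}}$. This increases neither energy term. As $|\{|u_\eps|\ge K\}|\to0$, the new displacements and elastic strains converge in $L^1$ to $u$ and $w$. Hence the new eigendeformations converge to $\gamma$ in the flat norm.
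\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
For $u\in GBD(\Omega)$ choose measurably a minimizer $w(x)$ in the definition of $\widehat W(e(u)(x))$. Then $W(w)\le W(0)+c_0H(e(u))$, so $w\in L^1$. The stated functional therefore equals $\min_wF(u,w)$, and the upper bound follows from Theorem~\ref{thm:main}(ii). For the lower bound, choose almost optimal $w_\eps$ along a sequence of bounded energy, extract a weakly convergent subsequence, and apply Theorem~\ref{thm:main}(i).
\end{proof}

\section{Comparison with the planar profile}\label{sec:planar}

\begin{proof}[Proof of Theorem~\ref{thm:density}\textup{(i)}]
The upper bound is Lemma~\ref{lem:Theta}(i). For the lower bound we adapt the majorization argument of \cite[Section~6.1]{ABS26} to oblique directions. Let $\mu$ be a competitor, let $\xi\cdot\nu\ne0$, and set $b=|a^\xi|$. Let $\sigma$ be the sum of the translates of the measure $\sigma_\xi$ from \eqref{eq:proj} by the lattice generated by the edges of $\Sigma$. Then $\pi_\#\sigma=b\,\HA\mrs\xi^\perp$, and by subadditivity
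\begin{equation}\label{eq:per}
G_1(\mu)\ge\int_{\R^d}f(\rho*\sigma_\xi)\dd x\ge\int_{\pi(\Sigma)}\int_\R f\big(\rho*\sigma(y+t\xi)\big)\dd t\dd y .
\end{equation}
Fix $y$ and put $P(t)=\rho*\sigma(y+t\xi)$, so that $\int_\R P=b$. For $z\perp\xi$, the function $t\mapsto\rho(z+t\xi)$ is even and non-increasing in $|t|$. Hence every set $I\subset\R$ of measure $2s$ satisfies
\[\int_IP\dd t\le\int\!\!\int_{-s}^s\rho(y-\pi(x)+t\xi)\dd t\dd\sigma(x)=b\int_{-s}^s\bar\rho\dd t .\]
Taking $I=\{P>r\}$ gives $\int(P-r)^+\le\int(b\bar\rho-r)^+$ for $r>0$. Equivalently, $\int P\wedge r\ge\int(b\bar\rho)\wedge r$. The concave function $f$ has the representation
\[f(t)=f'(\infty)t+\int_{(0,\infty)}(t\wedge r)\dd(-f'')(r),\]
so $\int f(P)\ge\theta(b)$. By \eqref{eq:per}, $\Theta(a,\nu)\ge|\xi\cdot\nu|\theta(|a^\xi|)$.

The choice $\xi=\nu$ gives the asserted equalities. The limit for large jumps follows by choosing $\xi$ close to $\nu$ with $a\cdot\xi\ne0$.
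\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}\textup{(ii)}]
Let $0<|a|\le t_0$, and let $(\xi_i)$ be an orthonormal eigenbasis of $A=a\odot\nu$. The eigenvalues are $\lambda_i=(a\cdot\xi_i)(\nu\cdot\xi_i)$. For a competitor $\mu$ set
\[\sigma=\sum_{\lambda_i\ne0}\frac{|\lambda_i|}{|A|}\sigma_{\xi_i}.\]
This measure has mass $|A|\HA(\Sigma)$. By \eqref{eq:proj} and the Cauchy--Schwarz inequality, $\sigma\le|\mu|$ and $\sigma(B_1(x))\le\omega_{d-1}|a|\le\omega_d$ for all $x$. Thus $\rho*\sigma\le1$, and $G_1(\mu)\ge c_0|A|\HA(\Sigma)$. Together with (i) this proves the first claim.

For the second claim let $\nu_s=\nu\cos s+p\sin s$, where $p$ is the unit vector in the direction of $a-(a\cdot\nu)\nu$. Approximate the plane $\nu^\perp$ in a unit cube by sawtooth surfaces with normals $\nu_s$ and $\nu_{-s}$, carrying the constant jump $a$. By Theorem~\ref{thm:main}, $F(\cdot,0)$ is a $\Gamma$-limit and hence lower semicontinuous in measure. With $h(s)=|a\odot\nu_s|$ and (i), we obtain
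\[\Theta(a,\nu)\le\frac{\theta(h(s))+\theta(h(-s))}{2\cos s}\]
for small $s>0$. From $2h(s)^2=|a|^2+(a\cdot\nu_s)^2$ we see that $h$ is smooth, with $h(0)=t_0$ and $h'(0)\ne0$. For $t$ near $t_0$,
\[
\theta(t)=c_0t-c_0\int_{-1}^1\Big(\frac t{t_0}(1-r^2)^{\frac{d-1}2}-1\Big)^+\dd r\le c_0t-c\big((t-t_0)^+\big)^{3/2}.
\]
Hence $\Theta(a,\nu)\le c_0t_0+O(s^2)-c's^{3/2}$ for some $c'>0$. For small $s$ this is less than $c_0t_0=\theta(|a\odot\nu|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}\textup{(iii)}]
We insert a rotating square into the crack. Rigid inclusions of this kind were used in \cite{FPS21} to distinguish $BD$-ellipticity from $BV$-ellipticity.

Here $H(b\odot\mathbf n)=|b|$ for every unit vector $\mathbf n$. Put $k=t_0/(2\sqrt2)$. By orthogonal invariance we may take $\nu=(1,1)/\sqrt2$ and $a=2k(1,-1)$. Let $u_0=\pm a/2$ on $\{\pm x\cdot\nu>0\}$, let $S=(-1,1)^2$, and let $\Sigma$ be the segment from $(-2,2)$ to $(2,-2)$. Set
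\[\varphi=\big(k(x_2,-x_1)-u_0\big)\chi_S .\]
The corresponding competitor satisfies
\[H(\mu)=2\sqrt2\,k\,\mathcal H^1\mrs(\Sigma\setminus S)+k(1-x_1x_2)\,\mathcal H^1\mrs\partial S .\]
Its total mass is $16k=t_0\mathcal H^1(\Sigma)$. The open unit disc centred at $(1,-1)$ has mass
\[(3+2\sqrt2)k>4\sqrt2\,k=\omega_2.\]
So $\rho*H(\mu)>1$ on a non-empty open set, and $G_1(\mu)<c_0t_0\mathcal H^1(\Sigma)$. This shows $\Theta(a,\nu)<\theta(t_0)$.

For the lower semicontinuity we slice in two orthogonal directions, in the spirit of \cite{DOT17}. Let $\tau$ be the truncation to $[-k,k]$. The functional
\[L(u)=c_0\sum_{i=1}^2|D_i(\tau\circ u_i)|(\Omega)\]
is lower semicontinuous in measure. We have $|A_{11}|+|A_{22}|\le H(A)$, and $\sum_i(|b_i|\wedge2k)|\mathbf n_i|\le|b|\wedge t_0$ for unit vectors $\mathbf n$. Since $c_0(t\wedge t_0)\le\theta(t)$, formulas \eqref{eq:slice1} and \eqref{eq:slice2} give
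\[L(u)\le c_0H(\Ed u)(\Omega)+\int_{J_u}\theta(|[u]|)\dd\mathcal H^1\quad\text{for }u\in GBD(\Omega).\]
Equality holds for $u=u_0(\cdot-x_0)$, so the right-hand side is lower semicontinuous at this function. As the right-hand side is invariant under the addition of constants, the claim follows.
\end{proof}

\end{document}
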